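# The largest gap between clique partition and clique covering numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let cp(G) and cc(G) be the least numbers of cliques that partition and cover the edges of a graph G. In 1982 Erdős asked for the maximum of cp(G) − cc(G) over graphs on n vertices. We determine this maximum exactly, with all extremal graphs, for every sufficiently large n. More generally, we determine exactly the largest clique partition number of an n-vertex graph with cc(G) ≤ t, for every n and every t above an absolute constant. For the companion problem of Erdős, Faudree and Ordman, we show that the maximum of cp(G)/cc(G) lies between (1/56 − o(1))n² and (1/48 + o(1))n².

## 1. Introduction

Erdős, Goodman and Pósa [7] proved that every $n$-vertex graph satisfies
$$\operatorname{cc}(G)\le \operatorname{cp}(G)\le\lfloor n^2/4\rfloor. \tag{1}$$
Two problems of Erdős and his coauthors ask how far apart these parameters can be; see [4, Problem 66] and [8, Questions 6.31–6.32]. They concern
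$$\sigma_n=\max\bigl(\operatorname{cp}(G)-\operatorname{cc}(G)\bigr),\qquad \pi_n=\max\frac{\operatorname{cp}(G)}{\operatorname{cc}(G)},$$
where the maxima are over $n$-vertex graphs with at least one edge.

**Previous results.** Erdős asked for $\sigma_n$ in 1982. Caccetta, Erdős, Ordman and Pullman [2] proved that $\sigma_n=n^2/4-O(n^{3/2})$. The best previous result is Ning's theorem [12] that $\sigma_n=n^2/4-\Theta(n^{4/3})$.

For the ratio, Erdős, Faudree and Ordman [6] constructed graphs with $\operatorname{cp}/\operatorname{cc}$ about $n^2/64$ and asked for the best constant. I know of no previous upper bound better than the elementary $(1/12+o(1))n^2$, which follows from (1) and the easy case $\operatorname{cc}\le2$.

**New results.** Let $U(a,p)$ be the disjoint union of $p$ cliques whose orders are as equal as possible and sum to $a$. Let $T(a,p)$ be its number of edges, and let $\vee$ denote the join.

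**Theorem 1.** *For all sufficiently large $n$,*
$$\sigma_n=\max\bigl\{ab-T(a,p)-2T(b,q)-pq:\ a+b=n,\ 1\le p\le a,\ 1\le q\le b\bigr\}. \tag{2}$$
*The extremal graphs are exactly the graphs $U(a,p)\vee U(b,q)$ for which $(a,b,p,q)$ attains this maximum. Moreover,*
$$\sigma_n=\frac{n^2}{4}-\frac{3}{2^{5/3}}\,n^{4/3}+\frac{3n}{4}+O(n^{2/3}).$$
*If $n=4m^3$ is large, then $\sigma_n=4m^6-6m^4+3m^3$, attained by $(m^2K_{2m})\vee(2m^2K_m)$.*

We deduce this from an exact description of the trade-off between the two parameters. Put
$$f(n,t)=\max\{\operatorname{cp}(G):|V(G)|=n,\ \operatorname{cc}(G)\le t\}.$$
Let $\Phi(n,t)$ be the maximum of
$$\sum_{(i,j)\in H}a_ib_j-\sum_{i=1}^p\binom{a_i}{2}-2\sum_{j=1}^q\binom{b_j}{2} \tag{3}$$
over all $p,q\ge0$, all positive integers $a_1,\dots,a_p,b_1,\dots,b_q$ with total $n$, and all $H\subseteq[p]\times[q]$ with $|H|\le t$.

**Theorem 2.** *There is an absolute constant $t_0$ such that $f(n,t)=\Phi(n,t)$ for all $t\ge t_0$ and all $n$. In particular, uniformly for $t_0\le t\le n^2/4$,*
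$$f(n,t)=\Bigl(1-\sqrt{2/t}\Bigr)\frac{n^2}{4}+\frac{3n}{4}+O\Bigl(\frac{n^2}{t}+\sqrt t\Bigr).$$

The ratio problem depends on small values of $t$, which need a different method.

**Theorem 3.** $\ \left(\frac1{56}-o(1)\right)n^2\le\pi_n\le\left(\frac1{48}+o(1)\right)n^2$.

Theorem 3 improves both previous bounds but does not settle the ratio problem. I conjecture that $1/56$ is the correct constant.

**Quoted results.** Besides (1) and standard convex duality, we use the following.

* **Győri–Kostochka [10], Chung [3], Kahn [11].** Every $n$-vertex graph has a clique partition $\mathcal Q$ with $\sum_{Q\in\mathcal Q}|Q|\le n^2/2$.
* **Turán's theorem** (see [5]). A graph with $a$ vertices and independence number $p$ has at least $T(a,p)$ edges, with equality only for $U(a,p)$.
* **Balogh, He, Krueger, Nguyen and Wigal [1, Theorem 1.10].** Uniformly over $n$-vertex graphs, $\operatorname{cp}(G)\le\operatorname{cp}^*(G)+o(n^2)$. Here $\operatorname{cp}^*(G)$ is the least total weight of a nonnegative weighting of the cliques that gives each edge total weight exactly 1. This is used only for Theorem 3.

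## 2. The cut functional

Let $(A,B)$ be a partition of $V(G)$. A pair of vertices is *crossing* if it meets both sides, and *internal* otherwise. A pair is *wrong* if it is an internal edge or a crossing non-edge. Let $R$ be the number of wrong pairs, and let $r(v)$ be the number containing $v$. Define
$$\begin{aligned}\varphi_G(A,B)&=e(A,B)-e(A)-e(B)-\min\{e(A),e(B)\}\\&=|A||B|-R-\min\{e(A),e(B)\}.\end{aligned}$$
Erdős, Faudree and Ordman [6] observed that
$$\operatorname{cp}(G)\ge\varphi_G(A,B). \tag{4}$$
Indeed, suppose $e(A)\ge e(B)$. A clique with $i$ vertices in $A$ and $j$ in $B$ contributes
$$ij-\binom i2-2\binom j2=1-\frac{(i-j)(i-j-1)}2-\frac{(j-1)(j-2)}2\le1$$
to $e(A,B)-e(A)-2e(B)$. Summing over a clique partition gives (4).

The next lemma is a Zykov-type symmetrization, applied to adjacent vertices.

**Lemma 4.** *$\Phi(n,t)$ is the maximum of $\varphi_G(A,B)$ over all $n$-vertex graphs with $\operatorname{cc}(G)\le t$ and all partitions $(A,B)$. In particular, $\Phi(n,t)\le f(n,t)$.*

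*Proof.* Take a maximizer of (3). A part whose index occurs in no pair of $H$ has size 1, since otherwise splitting it would increase (3). Take disjoint cliques $A_i,B_j$ of orders $a_i,b_j$, and join $A_i$ completely to $B_j$ for each $(i,j)\in H$. This graph is covered by $|H|$ cliques, and its natural cut has $\varphi\ge\Phi(n,t)$.

Conversely, $\operatorname{cc}(G)\le t$ means that the vertices can be labelled by subsets of $[t]$ so that two vertices are adjacent exactly when their labels intersect. Fix $A$ and $B$. By symmetry it suffices to bound $e(A,B)-e(A)-2e(B)$. A *class* consists of all vertices on one side with a given label. Choose labels maximizing this expression and, subject to that, minimizing the number of classes.

Suppose that two classes $Y,Y'$ on the same side have intersecting labels. We may give both classes the label of $Y$, or give both the label of $Y'$. In either case $Y\cup Y'$ remains a clique. The two changes in the objective are therefore $|Y'|\delta$ and $-|Y|\delta$ for some $\delta$. One is nonnegative, contradicting our choice.

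Thus classes on the same side have disjoint labels, so at most $t$ pairs of classes are adjacent. After splitting classes with empty label into singletons, the objective has the form (3). ∎

**Lemma 5.** *Put $M(n,t)=n^2/4-n^2/\sqrt{8t}+3n/4$. For $3\le t\le n^2$,*
$$M(n,t)-O(n^2/t+\sqrt t)\le\Phi(n,t)<M(n,t)+1.$$

*Proof.* In (3), write $s=\sum_Ha_ib_j$ and $\sum b_j=n/2+d$. Then $s\le n^2/4-d^2$. By AM–GM and Cauchy–Schwarz,
$$\tfrac12\sum a_i^2+\sum b_j^2\ge\sqrt2\Bigl(\sum_Ha_i^2b_j^2\Bigr)^{1/2}\ge s\sqrt{2/t}.$$
So (3) is at most $M(n,t)-(1-\sqrt{2/t})d^2+d/2<M(n,t)+1$.

For the lower bound, take $p=\lfloor\sqrt{t/2}\rfloor$, $q=2p$ and $H=[p]\times[q]$. Split $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ into $p$ and $q$ nearly equal parts, omitting any empty parts. A nearly equal split of $a$ into $p$ parts satisfies $\sum\binom{a_i}2\le a^2/(2p)-a/2+p/8$. Hence (3) is at least $n^2/4-n^2/(4p)+3n/4-O(p)$. ∎

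## 3. Clique partitions near a complete bipartite graph

The first lemma is essentially Ning's stability argument [12], shortened with the maximum-degree argument of Füredi [9].

**Lemma 6.** *If $\operatorname{cp}(G)=n^2/4-D$ and $D\le n^2/2000$, then every maximum cut $(A,B)$ satisfies*
$$R+(|A|-n/2)^2\le78D.$$

*Proof.* Choose a clique partition $\mathcal Q$ minimizing $\sum|Q|$. It has at least $n^2/4-D$ members, and $\sum|Q|\le n^2/2$. So at most $2D$ members have order at least three. The other members form a graph $F$ with at least $n^2/4-3D$ edges, and $F$ is triangle-free by minimality.

Let $A'$ be the $F$-neighbourhood of a vertex of maximum $F$-degree, and let $B'$ be its complement. Then $A'$ is independent in $F$, and
$$e(F)+e_F(B')=\sum_{v\in B'}d_F(v)\le|A'||B'|\le n^2/4.$$
Thus $e_F(B')\le3D$ and $e_G(A',B')\ge n^2/4-6D$. In particular, at most $6D$ crossing pairs are missing, and the smaller side has at least $3/4$ the size of the larger. Restricting $\mathcal Q$ shows that each side has a clique partition with at most $5D$ members.

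Let $X$ be either side and $Y$ the other. Properly edge-colour $G[X]$ with $\max\{|X|,|Y|\}$ colours. Assign the $|Y|$ largest colour classes to distinct vertices of $Y$. Extend each edge in these classes to a triangle through its assigned vertex when possible. Each missing crossing pair prevents at most one extension, so we get at least $\frac34e(X)-6D$ edge-disjoint triangles. These triangles, the partition of $G[Y]$, and single edges give
$$n^2/4-D\le n^2/4+e(X)-2\bigl(\tfrac34e(X)-6D\bigr)+5D.$$
Hence $e(X)\le36D$. For a maximum cut,
$$|A||B|-R=2e(A,B)-e(G)\ge2e(A',B')-e(G)\ge n^2/4-78D.\qquad∎$$

Call a $K_4$ *balanced* if it has two vertices on each side of the cut. The next proof is a switching argument in the style of Sauer and Spencer [14].

**Lemma 7.** *Suppose that $r(v)\le\Delta$ for all $v$, that $e(A)\ge e(B)$, and that $e(A)>12\Delta^2$. Then there are $e(B)$ edge-disjoint balanced copies of $K_4$.*

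*Proof.* Pad $E(G[B])$ with dummy elements to size $e(A)$, and match it bijectively with $E(G[A])$. For real edges, say that $(x,y)$ and $(x',y')$ *conflict* if $x\cap x'\ne\emptyset$ and $y\cap y'\ne\emptyset$. A matched pair of real edges is *bad* if it does not span a $K_4$ or conflicts with another matched pair. Choose the bijection with the fewest bad pairs.

Call an arbitrary pair $(x,y)\in E(G[A])\times E(G[B])$ *obstructed* if it does not span a $K_4$ or conflicts with some matched pair, possibly itself. Pairs containing a dummy are never bad or obstructed. Each edge lies in at most $2\Delta\cdot\Delta+2\Delta\cdot2\Delta=6\Delta^2$ obstructed pairs.

Suppose $(x,y)$ is bad. Since $e(A)>12\Delta^2$, there is a matched pair $(x',y')$ such that neither $(x,y')$ nor $(x',y)$ is obstructed. In particular $x\cap x'=\emptyset$, as otherwise $(x',y)$ would conflict with $(x,y)$. Interchanging $y$ and $y'$ therefore removes a bad pair and creates none, a contradiction.

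So there are no bad pairs, and the matched pairs of real edges span the required copies of $K_4$. ∎

We next complete such a packing with triangles. The two stages below resemble arguments of Okechukwu [13] and Zhang [15], respectively.

**Lemma 8.** *There is $\varepsilon>0$ such that the following holds for large $n$. Let $(A,B)$ be a maximum cut with $|A|,|B|\ge0.49n$ and $R\le\varepsilon n^2$. Put $Z=\{v:r(v)>n/100\}$. If $\mathcal K$ is a family of edge-disjoint balanced copies of $K_4$ avoiding $Z$, then*
$$\operatorname{cp}(G)\le|A||B|-R-|\mathcal K|+n|Z|/400.$$

*Proof.* We have $|Z|\le200\varepsilon n$. We extend $\mathcal K$ to a larger edge-disjoint family by adding triangles with one internal edge. The vertex opposite that edge is the *apex*. A crossing pair is *blocked* if it is a non-edge or has been used. Every clique in the family uses twice as many crossing edges as internal edges, so at most $2R$ pairs are ever blocked.

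*Stage 1.* For each $z\in Z$ in turn, add triangles $zuv$ with $u\in A\setminus Z$ and $v\in B\setminus Z$ for as long as possible. Suppose that $z$ is left with $i$ unused edges to its own side and $j$ to the other side, counting only neighbours outside $Z$.

All $ij$ pairs between these neighbours are blocked, so $ij\le2R$. Since the cut is maximum, $z$ has at least as many crossing as internal neighbours, so $j\ge i-|Z|$. Thus $i\le\sqrt{2R}+|Z|$. For small $\varepsilon$, the number $\ell$ of unused internal edges meeting $Z$ therefore satisfies
$$\ell\le|Z|\bigl(\sqrt{2R}+2|Z|\bigr)\le n|Z|/800.$$

*Stage 2.* Process the unused internal edges $uv$ avoiding $Z$. For each, choose an apex $w\notin Z$ such that $uw$ and $vw$ are unblocked and $w$ has been an apex fewer than $n/200$ times in this stage.

Such a choice is always possible. A vertex $u\notin Z$ lies in at most
$$2r(u)+2|Z|+(n/100+2)<n/20$$
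blocked pairs, where the last two terms account for its uses as an apex. At most $200\varepsilon n$ vertices have reached the apex limit. So at most $n/10+400\varepsilon n<0.49n$ choices of $w$ are excluded.

Take all remaining edges singly. If $N$ triangles were used, then $2|\mathcal K|+N+\ell=e(A)+e(B)$. The partition has size
$$|\mathcal K|+N+\ell+\bigl(e(A,B)-4|\mathcal K|-2N\bigr)=|A||B|-R-|\mathcal K|+2\ell.\qquad∎$$

## 4. Proofs of Theorems 1 and 2

Theorem 2 follows from Lemma 5 and the next proposition.

**Proposition 9.** *There is $t_0$ such that $f(n,t)=\Phi(n,t)$ for all $t\ge t_0$. If also $t\le n^2/10$, then every graph attaining $f(n,t)$ has a cut with $|A|,|B|\ge0.49n$ and $\operatorname{cp}(G)=\varphi_G(A,B)$.*

*Proof.* If $t\ge n^2/4$, both functions equal $\lfloor n^2/4\rfloor$, by (1) and the complete bipartite graph. So assume $t_0\le t<n^2/4$, and put $k=n/\sqrt t>2$. Taking $t_0$ large makes $n$ large and $k/n$ small.

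Let $G$ attain $f(n,t)$, and let $(A,B)$ be a maximum cut. By Lemmas 4–6, there is an absolute constant $C\ge1$ with
$$R+(|A|-n/2)^2\le Ckn.$$
For large $t_0$, the hypotheses of Lemma 8 hold. Put
$$X=\{v:r(v)>200Ck\}.$$
Then $|X|\le n/100$, and $Z\subseteq X$ for large $t_0$.

Let $G_0=G-X$, with sides $A_0,B_0$. Let $R_0$, $s$ and $m$ be its numbers of wrong pairs, crossing edges and internal edges. We have $|A_0|,|B_0|\ge0.48n$ and $s\ge n^2/5$.

**Claim.** *There are an edge-disjoint family $\mathcal K$ of balanced copies of $K_4$ in $G_0$ and a graph $G_1$ on $A_0\cup B_0$ with $R_0$ wrong pairs such that*
$$\operatorname{cc}(G_1)\le t,\qquad \min\{e_{G_1}(A_0),e_{G_1}(B_0)\}=|\mathcal K|.$$
*If $t\le n^2/10$, we may take $G_1=G_0$.*

Suppose first that $m>n/10$. At most $n/10$ vertices of $G_0$ have internal degree above $20m/n$. At least $n^2/10$ crossing edges avoid these vertices, and one clique covers at most $(1+20m/n)^2\le(30m/n)^2$ of them. Hence $t(30m/n)^2\ge n^2/10$, which gives $m\ge kn/100$. For large $t_0$, one side of $G_0$ therefore has more than $12(200Ck)^2$ edges. Take $G_1=G_0$ and apply Lemma 7.

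Now suppose that $m\le n/10$, and say $|A_0|\le|B_0|$. Deleting an endpoint of each internal edge leaves an induced bipartite graph with at least $s-m|B_0|$ edges. Thus
$$t\ge s-m|B_0|>n^2/10.$$
To build $G_1$, place a matching of $m$ edges in $A_0$ and join its endpoints to all of $B_0$. Then add any further $s-2m|B_0|$ crossing edges. This graph has $R_0$ wrong pairs and no edge inside $B_0$. It is covered by $m|B_0|$ triangles and $s-2m|B_0|$ edges, so $\operatorname{cc}(G_1)\le t$. Taking $\mathcal K=\emptyset$ proves the claim.

We have $R-R_0\ge\frac12\sum_{v\in X}r(v)$ and $n|Z|/400\le\frac14\sum_{v\in X}r(v)$. Lemma 8 therefore gives
$$\operatorname{cp}(G)\le|A||B|-R_0-|\mathcal K|-50Ck|X|. \tag{5}$$

We now restore $X$ to $G_1$ without increasing the covering number. At most $n/5$ vertices of $G_1$ lie in more than $10Ck$ wrong pairs. So for each $v\in X$ we can choose a distinct vertex $v^*$ of $G_1$, on the same side, lying in at most $10Ck$ wrong pairs. In a minimum clique cover of $G_1$, add $v$ to every clique containing $v^*$.

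The resulting graph $G_2$ has vertex set $A\cup B$ and satisfies $\operatorname{cc}(G_2)\le t$. Each $v\in X$ lies in at most $20Ck+1\le21Ck$ wrong pairs of $G_2$. Each new wrong pair increases $R+\min\{e(A),e(B)\}$ by at most 2. With (5), this gives
$$\begin{aligned}f(n,t)\ge\Phi(n,t)\ge\varphi_{G_2}(A,B)&\ge|A||B|-R_0-|\mathcal K|-42Ck|X|\\&\ge f(n,t)+8Ck|X|.\end{aligned}$$
Hence $X=\emptyset$ and equality holds throughout. If $t\le n^2/10$, then $G_2=G_1=G_0=G$, which proves the second assertion. ∎

*Proof of Theorem 1.* The function $n^2/\sqrt{8t}+t$ has its minimum $3\cdot2^{-5/3}n^{4/3}$ at $t=2^{-5/3}n^{4/3}$. Since $\sigma_n\ge\Phi(n,t)-t$, Lemma 5 gives
$$\sigma_n\ge n^2/4-3\cdot2^{-5/3}n^{4/3}+3n/4-O(n^{2/3}). \tag{6}$$

Let $G$ attain $\sigma_n$, and put $t=\operatorname{cc}(G)$. Then $\operatorname{cp}(G)=f(n,t)$. By (1) and (6), $t=O(n^{4/3})$. Also $t\ge t_0$ for large $n$, since $f(n,t_0)<M(n,t_0)+1=n^2/4-\Omega(n^2)$. Proposition 9 and Lemma 5 now give
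$$\sigma_n<n^2/4-3\cdot2^{-5/3}n^{4/3}+3n/4+1. \tag{7}$$
This proves the asymptotic formula.

Proposition 9 also gives a cut, with sides of sizes $a,b\ge0.49n$, such that
$$\operatorname{cp}(G)=ab-\mu-e(A)-2e(B),$$
where $\mu$ counts the crossing non-edges. Let $I\subseteq A$ and $J\subseteq B$ be maximum independent sets of the two sides, of sizes $p$ and $q$. Let $\mu(I,J)$ count the non-edges between them. A clique covers at most one edge between $I$ and $J$, so $t\ge pq-\mu(I,J)$. By Turán's theorem,
$$\sigma_n\le ab-T(a,p)-2T(b,q)-pq-\bigl(\mu-\mu(I,J)\bigr). \tag{8}$$

Conversely, for any admissible parameters, $U(a,p)\vee U(b,q)$ is covered by $pq$ cliques. By (4), its value of $\operatorname{cp}-\operatorname{cc}$ is at least $ab-T(a,p)-2T(b,q)-pq$. This proves (2) and shows that all the stated graphs are extremal.

It also forces equality in (8). Thus $(a,b,p,q)$ is a maximizer, $G[A]=U(a,p)$, $G[B]=U(b,q)$, and $\mu=\mu(I,J)$ for every choice of $I$ and $J$. By (6) and (8), $pq=O(n^{4/3})$. So on at least one side, every component has two or more vertices. Any prescribed crossing pair can therefore be avoided by a suitable $I\times J$. Hence $\mu=0$, and $G$ is the stated join.

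Finally, let $n=4m^3$. The choice $a=b=2m^3$, $p=m^2$, $q=2m^2$ gives $4m^6-6m^4+3m^3$ in (2). By (7) and integrality, this is optimal. ∎

## 5. The ratio: proof of Theorem 3

For the lower bound, take $K_a\vee U(n-a,4)$ with $a=\lfloor3n/7\rfloor$. Its covering number is 4. By (4), its partition number is at least
$$a(n-a)-\frac{a^2}{2}-\frac{(n-a)^2}{4}-O(n)=\frac{n^2}{14}-O(n).$$

For the upper bound, the case $\operatorname{cc}(G)=1$ is trivial, and (1) handles $\operatorname{cc}(G)\ge12$. It remains to prove, for each $2\le t\le11$, that
$$f(n,t)\le(t/48+o(1))n^2. \tag{9}$$
As in [13, 15], we use the dual of the fractional partition problem.

### 5.1 Reduction to a quadratic inequality

Consider a sequence of graphs with $\operatorname{cc}\le t$ and $n\to\infty$. Label their vertices by subsets of $[t]$, as in Lemma 4. Passing to a subsequence, assume that the proportion of vertices with label $S$ tends to $x_S$. Let $\mathcal V$ be the set of nonempty $S$ with $x_S>0$.

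A *pattern* is a finite multiset of pairwise intersecting members of $\mathcal V$. For a pattern with multiplicity vector $m$, put $P(m)=mm^{\mathsf T}-\operatorname{diag}(m)$. For a nonnegative symmetric matrix $Y$ supported on intersecting pairs, define
$$\nu(Y)=\inf\Bigl\{\sum_m c_m:\ c_m\ge0,\ \sum_m c_mP(m)=Y\Bigr\},$$
using finite sums. Two-element patterns show that $\nu$ is finite on this cone. It is also convex and positively homogeneous.

Let $Y^*_{ST}=x_Sx_T$ for intersecting $S,T\in\mathcal V$. Given a representation $Y^*=\sum c_mP(m)$ and $\delta>0$, spread weight $(1-\delta)c_mn^2$ uniformly over the cliques with pattern $m$. Every edge whose two labels lie in $\mathcal V$ receives weight $1-\delta+o(1)$, and there are $o(n^2)$ other edges. Supply the missing weight with single edges. By [1], letting $\delta\to0$ gives
$$\operatorname{cp}(G)\le(\nu(Y^*)+o(1))n^2.$$

The point $Y^*$ is interior to the cone. Hence $\nu$ has a supporting linear functional there, which we write as $Y\mapsto\frac12\sum W_{ST}Y_{ST}$ with $W$ symmetric. Set $W_{ST}=0$ for disjoint $S,T$, and write $W(y,y')=\sum W_{ST}y_Sy'_T$. Then $\nu(Y^*)=\frac12W(x,x)$. Since $\nu(P(m))\le1$,
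$$\sum_{i<j}W_{S_iS_j}\le1\quad\text{for every pattern }S_1,\dots,S_\ell. \tag{10}$$
In particular $W_{ST}\le1$. Repeating one label many times gives $W_{SS}\le0$. To prove (9), it suffices to show that
$$W(x,x)\le t/24. \tag{11}$$

### 5.2 Two inequalities

The first is a Motzkin–Straus argument. Write $w^+=\max\{w,0\}$.

**Lemma 10.** *If $g_{ST}=\min\{1,2W_{ST}^+\}$, then $\sum_{S,T}g_{ST}x_Sx_T\le1/2$.*

*Proof.* Maximize this form over probability vectors $y$, choosing a maximizer with minimal support. The diagonal of $g$ is zero. If $g_{ST}=0$ for two distinct points of the support, the form is linear when mass moves between them, so we could reduce the support.

Thus $W$ is positive on all distinct pairs in the support. By (10), the numbers $g_{ST}\in[0,1]$ sum to at most 2 over these unordered pairs. So $\sum_{\{S,T\}}g_{ST}y_Sy_T$ is at most the sum of the two largest products $y_Sy_T$. That sum is at most $1/4$, because any two pairs form a bipartite graph. ∎

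The second inequality shows that large positive weights inside a clique force a surplus of negative weight. Put $h_{ST}=(2W_{ST}-1)^+\in[0,1]$.

**Lemma 11.** *Let $K(h)=\kappa\min\{h,\beta\}$, where $(\kappa,\beta)$ is $(1,\frac23)$ or $(\frac79,1)$. If $y\ge0$ is supported on a pairwise intersecting subfamily of $\mathcal V$, then*
$$-W(y,y)\ge\tfrac12\sum_{S,T}y_Sy_T\,h_{ST}K(h_{ST}). \tag{12}$$

*Proof.* Work on the support of $y$, and write $Q(v)=-W(v,v)$.

*A sampling inequality.* Fix a distribution on pairs $\{S,T\}$. Let $w$ be the mean of $W_{ST}$, and let $e$ be the mean of $\mathbf 1_S+\mathbf 1_T$. Fix also a probability vector $\mu$ and a vector $r\ge0$.

Form a pattern from $j$ independent pairs, $i$ independent samples from $\mu$, and an independent Poisson$(r_S)$ number of copies of each $S$. Taking expectations in (10) gives
$$Q(je+i\mu+r)\ge j\bigl(2w+Q(e)\bigr)+iQ(\mu)-2. \tag{13}$$
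Taking $i=j=0$ and scaling $r$ shows that $Q\ge0$ on nonnegative vectors. Taking $j=2$, $i=0$ and $r=0$ gives $Q(e)\ge2w-1$.

*An upper bound for the right side of (12).* Let $\Gamma$ be the graph of pairs with $h_{ST}>0$. It has no loops, and it is triangle-free by (10). We may assume it has an edge, since $Q(y)\ge0$.

Take a fractional matching in $\Gamma$ with vertex capacities $y_S$ and maximum total $h$-weight. Both sides of (12) are quadratic in $y$, so we may scale $y$ to make the matching a probability distribution on edges. Use this distribution to define $e$ and $w$. Then $e\le y$, and the matching has $h$-weight $\eta=2w-1\in(0,1]$.

By linear programming duality, there are $c_S\ge0$ with $c_S+c_T\ge h_{ST}$ and $\sum c_Sy_S=\eta$. The right side of (12) is therefore at most
$$\sum_Sc_Sy_S\sum_Ty_TK(h_{ST})\le\eta\max_S\sum_Ty_TK(h_{ST}).$$

Let $S_0$ attain this maximum, and let $N$ be its neighbourhood in $\Gamma$. Write
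$$y=e+z\mu+r,$$
where $z\ge0$, $\mu$ is a probability vector on $N$, and $r\ge0$ vanishes on $N$. Put $\alpha=\min\{\beta,\sum_T\mu_Th_{S_0T}\}$. Applying (10) to $S_0$ and two independent samples from $\mu$ gives $Q(\mu)\ge\alpha$.

Since $N$ is independent in $\Gamma$, the vector $e$ has mass at most 1 on $N$. Since $K$ is concave, the maximum above is at most $\kappa(\beta+z\alpha)$. So it suffices to prove
$$Q(y)\ge\kappa\eta(\beta+z\alpha). \tag{14}$$

*A lower bound for $Q(y)$.* For $j\in\{1,2\}$, round $jz$ randomly to a neighbouring integer $i$ with mean $jz$. Its variance $v$ is at most $\min\{jz,1/4\}$, and
$$\mathbb E\,Q(je+i\mu+jr)=j^2Q(y)+vQ(\mu).$$
By (13), $j^2Q(y)\ge j(1+2\eta)-2+\alpha(jz-\frac14)^+$. In particular,
$$Q(y)\ge2\eta-1+\alpha\bigl(z-\tfrac14\bigr),\qquad Q(y)\ge\eta+\alpha\bigl(\tfrac z2-\tfrac1{16}\bigr)^+. \tag{15}$$

Suppose $2\kappa\eta\ge1$. Combine these bounds with weights $2\kappa\eta-1$ and $2-2\kappa\eta$. Using $\alpha\le\beta$, we obtain
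$$Q(y)-\kappa\eta(\beta+z\alpha)\ge2\kappa\eta^2-\kappa\Bigl(2+\frac{11\beta}8\Bigr)\eta+1+\frac\beta8.$$
This quadratic in $\eta$ is nonnegative, because $\kappa(2+11\beta/8)^2\le8+\beta$ for both choices of $(\kappa,\beta)$.

At $\eta_0=1/(2\kappa)$, the same calculation gives the numerical inequality
$$\eta_0+\alpha\bigl(\tfrac z2-\tfrac1{16}\bigr)^+\ge\kappa\eta_0(\beta+z\alpha).$$
If $\eta<\eta_0$, multiply it by $\eta/\eta_0$ and use the second bound in (15). This proves (14) in all cases. ∎

### 5.3 Combining the cliques

We use two kinds of pairwise intersecting families: the *stars* $\{S:i\in S\}$ for $i\in[t]$, and the *triple families* $\{S:|S\cap I|=2\}$ for 3-subsets $I\subseteq[t]$.

**Lemma 12.** *Put $\rho_5=0.422$, $\rho_6=0.36$, $\rho_7=0.32$, and $\rho_t=\min\{t^{-1/2},2/t\}$ for other $t$. Each nonempty $S\subseteq[t]$ can be assigned a nonnegative vector $\psi(S)$ of Euclidean norm at most 1, supported on the stars and triple families containing $S$, so that*
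$$\langle\psi(S),\psi(T)\rangle\ge\rho_t$$
*for all distinct intersecting $S,T$.*

*Proof.* If $|S|=k$, give it coefficient $s_k$ on each of its stars. If $k\ge2$, also give it coefficient $u_k/(k-1)$ on each of its triple families. Set $(s_1,u_1)=(1,0)$. For $k\ge2$,
$$\|\psi(S)\|^2=ks_k^2+\frac{k(t-k)}{2(k-1)}u_k^2. \tag{16}$$
Suppose $|T|=l$ and $|S\cap T|=m$, so that $k+l\le t+m$. If $m=1$, the inner product is $s_ks_l+u_ku_l$. If $m\ge2$, it is at least $ms_ks_l$.

The choice $s_k=u_k=t^{-1/2}$ for $k\ge2$ makes (16) at most 1 and gives the bound $\min\{t^{-1/2},2/t\}$. For $t=5,6,7$, use the following values of $(100s_k,100u_k)$.

| $t$ | $k=2$ | $k=3$ | $k=4$ | $k=5$ | $k=6$ | $k=7$ |
|---|---|---|---|---|---|---|
| 5 | (52, 39) | (46, 48) | (46, 48) | (44, 0) | | |
| 6 | (60, 26) | (46, 40) | (43, 44) | (40, 56) | (40, 0) | |
| 7 | (60, 23) | (46, 34) | (40, 40) | (40, 40) | (38, 40) | (37, 0) |

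In every case (16) is at most 1. The formulas above give these lower bounds on the inner products.

| $t$ | $m=1$ | $m=2$ | $m\ge3$ |
|---|---|---|---|
| 5 | 0.4225 | 0.4232 | 0.58 |
| 6 | 0.3716 | 0.368 | 0.48 |
| 7 | 0.32 | 0.32 | 0.41 |

Each is at least $\rho_t$. ∎

We now prove (11). For each star or triple family $\mathcal C$, apply Lemma 11 to $y_S=x_S\psi_{\mathcal C}(S)$, and add the inequalities. Writing $\gamma_{ST}=\langle\psi(S),\psi(T)\rangle\in[0,1]$, we get
$$W(x,x)\le\sum_{S,T}x_Sx_T\Bigl((1-\gamma_{ST})W_{ST}-\tfrac12\gamma_{ST}h_{ST}K(h_{ST})\Bigr).$$
Terms with $W_{ST}\le0$ are nonpositive. All other terms have $\gamma_{ST}\ge\rho:=\rho_t$. Define
$$F(h)=\frac{1-\rho}{2}(1+h)-\frac\rho2\,hK(h),\qquad F^*=\max_{0\le h\le1}F(h).$$
The bracket above is at most $2W_{ST}F(0)$ when $0<W_{ST}\le\frac12$, and at most $F(h_{ST})$ when $W_{ST}\ge\frac12$. So it is always at most $F^*g_{ST}$, and Lemma 10 gives $W(x,x)\le F^*/2$.

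It remains to check that $F^*\le t/12$.

* **$t=3$.** Use $K(h)=\min\{h,\frac23\}$, with $\rho=1/\sqrt3$. On $[0,\frac23]$ we have $F\le\frac{1-\rho}2+\frac{(1-\rho)^2}{8\rho}=\frac14$. On $[\frac23,1]$ the function is linear, and $F(1)=1-\frac43\rho<\frac14$.
* **$t=2,4,5$.** Use $K(h)=\frac79h$. Then $F^*\le\frac{1-\rho}2+\frac{9(1-\rho)^2}{56\rho}$. This is less than $0.1660$, $0.3304$ and $0.4163$, respectively, and hence less than $t/12$.
* **$6\le t\le11$.** Again use $K(h)=\frac79h$. Since $\rho\le9/23$, the function $F$ is increasing on $[0,1]$. So $F^*=1-\frac{25}{18}\rho_t\le t/12$, because $\rho_t\ge0.06(12-t)$ in each case.

This proves (11), hence (9) and Theorem 3. ∎
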